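\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\begin{document}
\title{The optimal parameter cost of extremal quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extremal channel on an $N$-level system has up to $2N^3-2N^2$ real parameters. An implementation that measures and adapts uses only some of them in each run. We show that $N^2\log_2N+O(N^2)$ parameters in the worst run are necessary and sufficient for exact implementation. For $D$ rounds of measurement we find the optimal count to within $8N^2$; for fixed $D$ it is asymptotic to $D(2N)^{1/D}N^2$. It follows that channels from $m$ to $n$ qubits cost $\Theta(\min(m,n)4^m+2^{m+n})$ CNOT gates with measurement and classical control. This closes the gap left by Iten, Colbeck and Christandl, whose lower bound for $m\ge n$ was of order $4^n$.
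\end{abstract}
\maketitle

\section{Introduction}

A channel from an $N$-level to an $M$-level system, $N,M\ge2$, has the form
\be
B(\rho)=\sum_a C_a\,\rho\,C_a^\dag,\qquad \sum_a C_a^\dag C_a=I. \label{kraus}
\en
Every channel is a convex sum of extremal ones. If the $C_a$ are linearly independent, $B$ is extremal exactly when the products $C_a^\dag C_b$ are linearly independent. Thus an extremal channel needs at most $N$ matrices \cite{choi}.

For a qubit, two parameters and two rotations describe all extremal channels \cite{rsw}. Dixit and Sudarshan \cite{ds} stated that $N^2-N$ parameters and rotations suffice for every $N=M$. With one rotation at the input and one at the output, this fails for $N\ge3$. The extremal channels with $N$ matrices form a manifold of dimension $2N^3-2N^2$ \cite{fl,ic}, and two rotations account for at most $2N^2-2$ of these dimensions. That leaves at least
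\be
N^2-N+(N-2)(N-1)(2N+1). \label{static}
\en
The induction in \cite{ds} diagonalizes all $C_a^\dag C_a$ at once, which is possible for two of them but not in general for three.

The number $N^2-N$ does suffice if rotations may be placed between measurements and chosen according to the outcomes. The binary-tree constructions of \cite{lv,ao,shen,icc} can be arranged to use $N-1$ diagonal measurements with $N$ angles each, together with $2N-1$ rotations. One run meets only about $\log_2N$ of the rotations, so it uses about $N^2\log_2N$ parameters. Variants for measurements, instruments and qudits appear in \cite{iv,ss,jiang}.

The known lower bounds do not reach this cost. For channels from $m$ to $n$ qubits, Iten, Colbeck and Christandl \cite{icc} obtained the following leading-order CNOT counts:
\begin{center}
\begin{tabular}{c|c|c}
 & lower bound & upper bound\\ \hline
$m<n$ & $(2^{m+n+1}-4^m)/6$ & $2m\,4^m+2^{m+n}$\\
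$m\ge n$ & $4^n/6$ & $2n\,4^m$
\end{tabular}
\end{center}
They asked for a better lower bound when $m>n$. We prove lower bounds that match the tree construction in all dimensions, and we determine how the cost depends on the number of rounds. The construction is the known one; the lower bounds are new.

A \emph{protocol with $D$ rounds} is a finite rooted tree with all leaves at depth $D$. Each vertex $v$ carries a nonzero operator $A_v$ on $\C^N$, which is the identity at the root. The round performed at $v$ may use any ancillas and measurements, or be idle. Its outcomes $w$ are the children of $v$, and
\be
A_w=L_wA_v,\qquad \sum_wL_w^\dag L_w=I .
\en
Systems to be discarded are kept until the last round and measured there. The protocol implements $B$ if $B(\rho)=\sum_\ell A_\ell\rho A_\ell^\dag$, summed over the leaves. We call $E_v=A_v^\dag A_v$ the effect of $v$.

A \emph{run} is a path $v_0,\dots,v_D$ from the root to a leaf. Its \emph{record} consists of
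\begin{itemize}
\item the matrices $E_w/{\rm Tr}E_w$, for all children $w$ of $v_0,\dots,v_{D-2}$;
\item the operators $A_\ell$, each divided by its first nonzero entry, for all children $\ell$ of $v_{D-1}$.
\end{itemize}
For a list $X$ of matrices, let $d(X)$ be the transcendence degree over $\mathbb Q$ of the field generated by the real and imaginary parts of its entries. The \emph{count} of a run is $d$ of its record. If the gates in its rounds depend algebraically on $p$ real numbers, the count is at most $p$. Lower bounds on the count therefore hold even if algebraic gates are free and a parameter may be used many times. Transcendence degree was used to bound the size of unitary circuits by Jia and Wolf \cite{jw}.

Let $P_D(N,M)$ be the least $p$ such that every extremal channel has a $D$-round protocol whose runs all have count at most $p$. Put $P=\min_DP_D$. Any other channel is implemented by first choosing an extremal one at random. Such a choice cannot help with an extremal channel, because each protocol chosen must then implement that channel.

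\section{Theorem 1}

For all $N,M\ge2$,
\be
\bigl|P(N,M)-N^2\log_2\min(N,M)-2MN\bigr|\le5N^2,\qquad P(N,M)\ge N^2/4. \label{main}
\en
If $M\ge N$, then
\be
(\lfloor\log_2N\rfloor-2)N^2+2MN\le P(N,M)\le(\lceil\log_2N\rceil-1)N^2+2MN. \label{sharp}
\en
In particular $nN^2\le P(N,N)\le(n+1)N^2$ for $N=2^n$. The lower bounds hold individually for almost every channel with $N$ matrices $C_a$.

\textbf{Proof:} We give the construction first. We then prove a counting inequality and apply it to one run of an arbitrary protocol.

\emph{Step 1: the construction.} Let $b_1,\dots,b_{D-1}$ and $r$ be positive integers with $r\prod_jb_j\ge N$ and $rM\ge N$. We show that
\be
P_D(N,M)\le\Bigl(\sum_j(b_j-1)-1\Bigr)N^2+2rMN, \label{upper}
\en
and that the right side bounds the number of elementary angles in a run. An elementary gate is a real two-level rotation or a phase on one level. Givens elimination \cite{reck} writes an isometry $\C^N\to\C^k$ with $2kN-N^2$ such angles. It writes a unitary on $\C^N$, up to diagonal phases on the left, with $N^2-N$.

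Let an isometry $J$ on $\C^N$ be cut into row blocks $J_0,J_1$, each with at least $N$ rows. Since $J_0^\dag J_0+J_1^\dag J_1=I$, the spectral theorem and polar decomposition give
\be
J_0=J_0'\cos\Theta\;U,\qquad J_1=J_1'\sin\Theta\;U. \label{cs}
\en
Here $U$ is unitary, $\Theta$ is real and diagonal, and $J_0',J_1'$ are isometries. The pair $(\cos\Theta\,U,\sin\Theta\,U)$ costs $N^2-N$ angles for $U$ and $N$ for $\Theta$.

If $J$ has $b$ blocks, split them off one at a time, storing the block label coherently in a register, and measure the register at the end. This is one round with $(b-1)N^2$ angles. After outcome $k$, an isometry $J_k'$ remains to be applied.

Pad the list of the $C_a$ with zeros to length $r\prod_jb_j$ and stack it into an isometry. In round $j<D$, cut the remaining isometry into $b_j$ equal blocks. In round $D$, apply the remaining isometry $\C^N\to\C^r\otimes\C^M$ and measure $\C^r$. The leaf operators are the $C_a$, which proves (\ref{upper}).

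Now take every $b_j=2$. For $M\ge N$, use $r=1$ and $D-1=\lceil\log_2N\rceil$. This gives the upper bound in (\ref{sharp}). For $M<N$, use $r=\lceil N/M\rceil$ and $D-1=\lceil\log_2M\rceil$. Then $rM<N+M$, so $P\le(\lceil\log_2M\rceil+1)N^2+2MN$.

\emph{Step 2: generic channels.} We use the following standard fact. If $X$ lies in a semialgebraic set of dimension $k$ defined over the field generated by $Y$, then
\be
d(X,Y)\le d(Y)+k. \label{fact}
\en
Indeed, the projection of the set on any $k+1$ coordinates has empty interior. By the Tarski--Seidenberg theorem it is defined over the same field, so it lies in the zero set of a nonzero polynomial over that field \cite{bcr}.

The tuples $C=(C_1,\dots,C_N)$ obeying (\ref{kraus}) form a connected real analytic manifold of dimension $2N^2M-N^2$. Choose that many coordinates which form a chart somewhere. Each nonzero rational polynomial in them vanishes on a null set, and there are countably many such polynomials. Hence almost every $C$ satisfies
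\be
d(C)=2N^2M-N^2. \label{generic}
\en
Linear independence of the $C_a^\dag C_b$ is the nonvanishing of a polynomial, and it holds for $C_a=|1\rangle\langle a|$. So almost every $C$ also defines an extremal channel and has independent $C_a$. Fix a tuple with these properties.

For $x\in\C^N$ put $C(x)=\sum_ax_aC_a$. Let $\Gamma$ be the linear map on $N\times N$ matrices defined by
\be
\Gamma(xx^\dag)=C(x)^\dag C(x).
\en
Then $\Gamma(I)=I$.

\emph{Step 3: the counting inequality.} Consider subspaces
\be
\C^N=W_0\supsetneq W_1\supsetneq\dots\supsetneq W_L,\qquad s_i=\dim W_i-\dim W_{i+1}.
\en
For $i<L$, let $Q_i$ be a positive matrix with support $W_i$, and take $Q_0=I$. Let $x_1,\dots,x_r$ be a basis of $W_L$. Let $Y$ be the list of all $Q_i$, $x_k$, $\Gamma(Q_i)$ and $C(x_k)$. We claim that
\be
d(Y)\ge(L-1)N^2+2rMN-\sum_{i<L}(N-s_iM)_+^2, \label{count}
\en
where $y_+=\max(y,0)$.

Let $Z$ be the set of all tuples $C'$ of $M\times N$ matrices with $\Gamma'(Q_i)=\Gamma(Q_i)$ and $C'(x_k)=C(x_k)$, where $\Gamma'$ is formed from $C'$. This set contains $C$ and is defined over the field of $Y$. To bound its dimension, we specify the linear map $x\mapsto C'(x)$ on $W_L,W_{L-1},\dots,W_0$ in turn. On $W_L$ there is no freedom.

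Suppose the map is given on $W_{i+1}$. Choose an orthonormal basis of $W_i$ whose first vectors span $Q_i^{-1/2}W_{i+1}$, and apply $Q_i^{1/2}$ to it. This gives
\be
Q_i=Q'+\sum_{k=1}^{s_i}y_ky_k^\dag,
\en
where $Q'$ is supported on $W_{i+1}$ and the $y_k$ span a complement of $W_{i+1}$ in $W_i$. The extension to $W_i$ is determined by the $s_iM\times N$ matrix $X$ obtained by stacking the $C'(y_k)$. It must satisfy
\be
X^\dag X=\Gamma(Q_i)-\Gamma'(Q'),
\en
and the right side is already fixed.

If solutions exist and the right side has rank $h$, they correspond to isometries $\C^h\to\C^{s_iM}$. They therefore form a set of dimension $2s_iMh-h^2$. Since $h\le\min(N,s_iM)$, this dimension is at most
\be
2s_iMN-N^2+(N-s_iM)_+^2 .
\en
Adding these bounds and using $\sum_is_i=N-r$, we get
\be
\dim Z\le2(N-r)MN-LN^2+\sum_{i<L}(N-s_iM)_+^2 .
\en
By (\ref{fact}), $d(C)\le d(Y)+\dim Z$. With (\ref{generic}), this proves (\ref{count}).

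\emph{Step 4: the choice of a run.} Take any protocol for our channel. Its leaf operators are a Kraus representation of $B$, and the $C_a$ are independent. Hence
\be
A_\ell=C(x_\ell),\qquad\sum_\ell x_\ell x_\ell^\dag=I.
\en
Let $S_v$ be the sum of $x_\ell x_\ell^\dag$ over the leaves at or below $v$. Then $\Gamma(S_v)=E_v$, and $S_v$ is the sum of the matrices of the children of $v$. Starting from the root, always pass to a child $v_j$ for which $S_{v_j}$ has the largest rank. Let $p$ be the count of the resulting run.

Put $\hat S_w=S_w/{\rm Tr}E_w$. Call a matrix \emph{visible} if it is a sum of matrices $\hat S_w$, each $w$ being a child of a vertex of the run. If $Q$ is visible, $\Gamma(Q)$ is a rational function of the record. For each leaf $\ell$ of the last round, let $\hat x_\ell$ be the multiple of $x_\ell$ for which $C(\hat x_\ell)$ is the operator in the record.

Apply Step 3 with visible $Q_1,\dots,Q_{L-1}$ and with the $x_k$ chosen among the $\hat x_\ell$. Then $d(Y)\le p+d(Q,x)$, where $(Q,x)$ denotes the list of these matrices and vectors. Therefore
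\be
p\ge(L-1)N^2+2rMN-\sum_{i<L}(N-s_iM)_+^2-d(Q,x). \label{key}
\en
It remains to find a long chain for which $d(Q,x)$ is small.

\emph{Step 5: the chain.} Start with $\hat S_{v_D}$, which has rank one. Add the matrices $\hat S_w$ of the siblings of $v_D$ one at a time, then those of the siblings of $v_{D-1}$, and so on. While the siblings of $v_j$ are being added, the support of the sum contains that of $S_{v_j}$. Each of these siblings has rank at most that of $S_{v_j}$. So the rank of the sum at most doubles at each addition, and it finally reaches $N$.

We obtain visible matrices with nested supports. For every $1\le\tau<N$, one of them has rank in $(\tau/2,\tau]$.

Put
\be
q=\lceil N/M\rceil-1,\qquad \tau_i=\frac{N+2q}{2^i}-2q,\qquad t=\Bigl\lfloor\log_2\frac{N+2q}{1+2q}\Bigr\rfloor .
\en
Then $\tau_0=N$, $\tau_{i+1}=\tau_i/2-q$, and $1\le\tau_t\le N/2^t$. Suppose first that $t\ge1$. For $0<i<t$, choose $Q_i$ in the chain with rank $n_i\in(\tau_i/2,\tau_i]$. Take $L=t$, $r=1$ and $x_1=\hat x_{v_D}$. Every gap satisfies $s_i>\tau_i/2-\tau_{i+1}=q$. Thus $s_iM\ge N$, and the sum in (\ref{key}) vanishes.

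Write $n_0=N$, so that $n_i\le N/2^i$. Given $Q_{i-1}$, the matrix $Q_i$ has rank $n_i$ and is supported in a known space of dimension $n_{i-1}$. It therefore ranges over a set of dimension
\be
2n_{i-1}n_i-n_i^2\le3N^2/4^i .
\en
Given $Q_{t-1}$, the vector $x_1$ ranges over a set of dimension $2n_{t-1}\le4N/2^t\le4N^2/4^t$. Repeated use of (\ref{fact}) gives
\be
d(Q,x)\le\sum_{i=1}^{t-1}\frac{3N^2}{4^i}+\frac{4N^2}{4^t}=N^2 .
\en
Hence
\be
p\ge(t-2)N^2+2MN. \label{lower}
\en
The case $t=0$ occurs only for $M<N$, and then (\ref{lower}) is trivial.

For $M\ge N$ we have $q=0$, which gives (\ref{sharp}). For $M<N$ we have $1+2q<3N/M$, so $t\ge\lfloor\log_2(M/3)\rfloor$. Together with Step 1, this gives the first part of (\ref{main}).

Finally take $L=2$ and $r=0$, with $Q_1$ in the chain of rank $h\in(N/4,N/2]$. Since $M\ge2$, inequality (\ref{key}) gives
\be
p\ge N^2-(N-2h)^2-(2Nh-h^2)=2Nh-3h^2\ge N^2/4 .
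\en
This completes the proof.

\section{Theorem 2}

Let $M\ge N$. Let $F_D$ be the minimum of the right side of (\ref{upper}) over positive integers with $r\,b_1\cdots b_{D-1}\ge N$. Then, for every $D\ge1$,
\be
F_D-8N^2\le P_D(N,M)\le F_D. \label{rounds}
\en
The lower bound holds for almost every channel with $N$ matrices. For $M=N$ and $z=(2N)^{1/D}$,
\be
D(z-1)\le F_D/N^2\le Dz+1. \label{amgm}
\en
In particular $P_D(N,N)\sim D(2N)^{1/D}N^2$ for fixed $D$ as $N\to\infty$.

\textbf{Proof:} The upper bound in (\ref{rounds}) is Step 1. For the lower bound, take the run of Step 4 and put
\be
r_j={\rm rank}\,S_{v_j},\qquad r=r_{D-1}.
\en
Call round $j\le D-1$ \emph{fast} if $r_{j-1}>2r_j$, and \emph{slow} otherwise. Keep all fast rounds. Among the slow rounds, form the running product of the ratios $r_{j-1}/r_j$, and keep those rounds at which it first exceeds $1,2,4,\dots$. A slow round passes at most one of these thresholds.

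Set $b_j=\lceil r_{j-1}/r_j\rceil$ for a kept round and $b_j=1$ otherwise. Each kept slow round has $b_j=2$. If there are $\kappa$ of them, the product of all slow ratios is at most $2^\kappa$. Since $r_0=N$, it follows that $r\prod_jb_j\ge N$. With $L=\sum_j(b_j-1)$ we therefore have
\be
(L-1)N^2+2rMN\ge F_D. \label{admissible}
\en

In a kept round $j$, any $b_j-1$ children together have rank at most $(b_j-1)r_j<r_{j-1}$. So we can choose $b_j-1$ children, beginning with $v_j$, such that the partial sums of their matrices $\hat S_w$ have strictly increasing supports. These supports contain that of $S_{v_j}$ and are strictly contained in that of $S_{v_{j-1}}$.

Collect the partial sums from all kept rounds. They are $L$ visible matrices $Q_1,\dots,Q_L$ with strictly decreasing supports, all proper subspaces of $\C^N$. Drop $Q_L$, and let $W_L$ be the support of $S_{v_{D-1}}$. This space has a basis of $r$ vectors $\hat x_\ell$ from the last round. (If $L=0$, then $r=N$ and $W_L=\C^N$.) Since $M\ge N$, the sum in (\ref{key}) vanishes. By (\ref{admissible}), $p\ge F_D-d(Q,x)$.

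Each chosen $\hat S_w$ of round $j$ has rank at most $r_j$, so it contributes at most $2Nr_j$ to $d(Q,x)$. Thus
\be
d(Q,x)\le2N\Bigl(r+\sum_j(b_j-1)r_j\Bigr).
\en
In a fast round, $(b_j-1)r_j<r_{j-1}<2(r_{j-1}-r_j)$. These terms together with $r$ sum to at most $2N$. In the $k$th kept slow round, $r_j<N/2^{k-1}$, so these terms also sum to at most $2N$. Hence $d(Q,x)\le8N^2$, which proves (\ref{rounds}).

For $M=N$, the quantity $F_D/N^2$ is the minimum of $\sum_j(b_j-1)+(2r-1)$ subject to $2r\prod_jb_j\ge2N$. The inequality of arithmetic and geometric means gives the left side of (\ref{amgm}). The choice $b_j=\lceil z\rceil$, $r=\lceil z/2\rceil$ gives the right side.

\section{Theorem 3}

Consider finite circuits of single-qubit gates, CNOT gates and single-qubit measurements, with any number of ancillas and with classical control. This is the MeasuredQCM model of \cite{icc}. Let $G(m,n)$ be the least $g$ such that every channel from $m$ to $n$ qubits has an exact circuit with at most $g$ CNOT gates in each run. Put $k=\min(m,n)\ge1$. Then
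\be
G(m,n)\ge\tfrac16\bigl[(k-4)4^m+2^{m+n+1}-2(m+n)\bigr], \label{cnot}
\en
and $G(m,n)=\Theta(k\,4^m+2^{m+n})$ as $m+n\to\infty$. For $m\ge n\to\infty$,
\be
\bigl(\tfrac16-o(1)\bigr)n\,4^m\le G(m,n)\le\bigl(\tfrac{23}{48}+o(1)\bigr)n\,4^m .
\en
If $m=n$ and the circuit has at most $D$ rounds, with classical control only between rounds, the optimal number is $\Theta(D\,2^{n/D}4^n)$. This holds as $n\to\infty$, uniformly in $1\le D\le n$. A random choice of circuit at the start is not counted as a round.

\textbf{Proof:} We first show that a run with $g$ CNOT gates has count
\be
p\le6g+2(m+n). \label{six}
\en
This uses the familiar commutation of rotations through CNOT gates \cite{smb,icc}.

Cut each wire of the run at its measurements. A segment starts at an input or in a basis state, and it ends at an output or in a measurement. Suppose a segment meets $e\ge1$ CNOT gates. After merging, it carries $e+1$ single-qubit gates.

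Write a gate preceding a CNOT as $R_a(\alpha)R_y(\beta)R_z(\gamma)$, up to phase, with $a=z$ on a control and $a=x$ on a target. The factor $R_a$ commutes through the CNOT and joins the next gate. This leaves $2e+3$ angles on the segment. An $R_z$ factor acting on a basis state, or just before a measurement, gives only a scalar. Removing these leaves $2e+1+f$ angles, where $f$ is the number of ends of the segment that are inputs or outputs.

A segment with $e=0$ needs at most $2f$ angles; when $f=0$ it contributes only a scalar. In all cases there are at most $3e+2f$ angles. Summing over the segments gives $6g+2(m+n)$.

The same angles serve for all outcomes of each round of the run. At the end of an intermediate round, the rewriting changes $A_w$ only by a scalar and by unitaries on the left, which leave $E_w/{\rm Tr}E_w$ unchanged. At the leaves it changes $A_\ell$ only by a scalar. So the whole record is algebraic in the cosines of the half angles, and (\ref{six}) follows.

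For $N=2^m$ and $M=2^n$, the number $t$ in (\ref{lower}) is at least $k-2$. This proves (\ref{cnot}). The stated order of the lower bound follows, using $P\ge N^2/4$ when $n$ is bounded. For $D$ rounds, combine (\ref{six}) with Theorem 2. Here $z\ge2$, so $F_D\ge DzN^2/2$, and $Dz\to\infty$ uniformly in $D$.

For the upper bounds use Step 1. Each binary round needs an $m$-qubit unitary and a uniformly controlled rotation. These cost at most $\frac{23}{48}4^m$ and $2^m$ CNOT gates respectively \cite{sbm}. There are $k$ binary rounds. For $m\ge n$ the last round is one more $m$-qubit unitary. For $m<n$ it is an isometry from $m$ to $n$ qubits, which costs $O(2^{m+n})$ \cite{iso}.

For $D$ rounds take $b_j=r=2^{\lceil n/D\rceil}$. Each round is then an isometry from $n$ to $n+\lceil n/D\rceil$ qubits followed by a measurement, and costs $O(2^{n/D}4^n)$.

\section{Examples of extremal maps}

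For $N=M=2$, one use of (\ref{cs}) gives
\be
C_1=V_1\cos\Theta\;U,\qquad C_2=V_2\sin\Theta\;U,
\en
with $U$ and the $V_a$ unitary. There are two diagonal angles.

For $N=M=3$, two uses give
\be
C_1=V_1\cos\Theta\;U,\qquad C_2=V_2\cos\Theta'\,U'\sin\Theta\;U,\qquad C_3=V_3\sin\Theta'\,U'\sin\Theta\;U.
\en
There are $N^2-N=6$ diagonal angles and five rotations. With only an input and an output rotation, (\ref{static}) shows that at least $20$ parameters are needed.

For $N=M=4$, label the matrices by $i,j\in\{0,1\}$. Then
\be
C_{ij}=V_{ij}\,\Delta_{ij}\,U_i\,\Delta_i\,U,
\en
where $(\Delta_0,\Delta_1)=(\cos\Theta,\sin\Theta)$ and $(\Delta_{i0},\Delta_{i1})=(\cos\Theta_i,\sin\Theta_i)$. There are $12$ diagonal angles and seven rotations. A generic extremal channel has $96$ parameters. A run of this protocol uses at most $48$ of them, and every protocol has a run that uses at least $32$.

The effect of adaptivity is larger for ten qubits, $N=2^{10}$. In units of $N^2$, the optimal count lies between $2039$ and $2047$ for one round, between $81$ and $89$ for two rounds, and between $10$ and $11$ for unrestricted rounds.

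\section{Conclusion}

We have determined, to within $O(N^2)$, the number of real parameters needed in one run of an exact implementation of extremal channels. For an $N$-level system it falls from about $2N^3$ without adaptivity to about $N^2\log_2N$ with it, and Theorem 2 covers every intermediate number of rounds. The logarithm appears because some run must reduce the rank of $S_v$ from $N$ to $1$, and each halving needs about $N^2$ new parameters. The same argument gives the order of the optimal CNOT count for all input and output sizes.

Our lower bounds concern exact implementation and the most expensive run. We have not determined the average cost of a run, the cost of approximate implementation, or the leading CNOT constant between $1/6$ and $23/48$.

\end{document}
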